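\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title{Degenerations of plane polynomial automorphisms of unbounded length}
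\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For dimension reasons, the closure of the set of plane polynomial automorphisms of polydegree $(e_1,\ldots,e_l)$, $l\geq 2$, cannot contain all triangular automorphisms of degree $e_1+\cdots+e_l$. Lewis, Perry and Straub conjectured that it contains those of every smaller degree. For bounded entries, we prove this up to an additive constant which does not depend on the length. We prove it exactly when each entry is small compared with the sum of the preceding ones. For bounded entries and up to a bounded error, this determines which polydegree strata lie in the closure of a given one. In particular, the number of quadratic factors needed to approximate a general triangular automorphism of degree $n$ is $n/2+O(1)$.
\end{abstract}

\section{Introduction}

Let $\G$ be the group of polynomial automorphisms of $\IC^2$, and let $\A$ and $\B$ be its affine and triangular subgroups. By the Jung--van der Kulk Theorem, $\G=\A*_{\A\cap\B}\B$. The degrees of the triangular letters in a reduced word for $\theta\in\G$ form a sequence $\be=(e_1,\ldots,e_l)$ of integers $\geq 2$. It is called the {\em polydegree} of $\theta$, and $l$ is called the {\em length}. We write $\G_\be$ for the set of automorphisms of polydegree $\be$, and put $|\be|=e_1+\cdots+e_l$.

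The group $\G$ is also an ind-variety. Each $\G_\be$ is an irreducible locally closed subset of dimension $|\be|+6$ \cite{FM,F09}, and we denote its Zariski closure by $\X_\be$. The basic problem relating the two structures is the following (see \cite{F09,EL,LPS}).

\begin{question}\label{q}
For which sequences $\bd=(d_1,\ldots,d_k)$ and $\be=(e_1,\ldots,e_l)$ is $\G_\bd\subset\X_\be$?
\end{question}

Furter proved that $k\leq l$ is necessary \cite{F02}, and that for $k=l$ the answer is $d_i\leq e_i$ for all $i$ \cite{F09}. As we show in Section \ref{sec:applications}, the general answer is governed by the case $k=1$, that is, by the numbers
$$\nu(\be)=\max\{n \mid \G_{(n)}\subset\X_\be\}.$$
Comparing dimensions gives
\begin{equation}\label{eq:upper}
\nu(\be)\leq|\be|-1\qquad (l\geq 2).
\end{equation}
Lewis, Perry and Straub \cite[Conjecture 3]{LPS} conjectured that $\G_\bd\subset\X_\be$ whenever $k<l$ and $|\bd|<|\be|$. For $k=1$ this says that \eqref{eq:upper} is an equality. In length two, that equality is the existence half of the Polydegree Conjecture. The published results closest to ours concern lengths two and three.

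\begin{theorem}[Edo \cite{E}, Furter \cite{F15}]\label{thm:two}
We have $\nu(a,b)=a+b-1$ if $a-1$ divides $b-1$, or if $\min(a,b)\leq 3$.
\end{theorem}

\begin{theorem}[Edo--Lewis \cite{EL}]\label{thm:EL}
We have $\nu(a,2,b)=a+b+1$ if $2a-1$ divides $b+1$.
\end{theorem}

Further pairs $(a,b)$ were verified by computer in \cite{LPS}.

In greater length, one can apply such results repeatedly to merge neighboring entries. Each merger lowers the sum of the entries by at least one, so the distance from \eqref{eq:upper} grows with the length. Even the full Polydegree Conjecture gives in this way only $\nu(\be)\geq|\be|-l+1$. Consider for instance the sequence $(2)^l=(2,\ldots,2)$. Here Theorem \ref{thm:two} gives
\begin{equation}\label{eq:quadratic}
\G_{(l+1)}\subset\X_{(2)^l},
\end{equation}
as noted in \cite{LPS}, whereas \eqref{eq:upper} allows degree $2l-1$.

In this paper we give a way of lengthening a sequence with no loss at all, which can be repeated indefinitely. We state the results in Section \ref{sec:theorems} and prove the principal one in Section \ref{sec:proof}. Section \ref{sec:applications} draws the consequences for Question \ref{q}.

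\subsection{Main results}\label{sec:theorems}

\begin{theorem}\label{thm:bounded}
For every $M\geq2$ there is a constant $C(M)$ such that every sequence $\be$ with entries at most $M$, of any length, satisfies
$$\nu(\be)\geq|\be|-C(M).$$
\end{theorem}

We deduce this from an exact statement.

\begin{theorem}\label{thm:exact}
There is a nondecreasing function $N:\IN\to\IN$ with the following property. If $l\geq2$ and
$$e_1+\cdots+e_{i-1}\geq N(e_i)\quad\text{for each } 2\leq i\leq l,$$
then $\nu(\be)=|\be|-1$.
\end{theorem}

The essential point is that $N$ does not depend on the length. Our proof does not give explicit values of $N$ or $C(M)$. It also leaves open whether \eqref{eq:upper} is an equality for all sufficiently long sequences with bounded entries.

We use the following elementary facts without further comment. The set $\X_\be$ consists of automorphisms of bounded degree, and is stable under left and right multiplication by $\A$. The set $\X_{(a)}$ contains $\A$ and all $\G_{(a')}$ with $a'\leq a$. Finally,
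$$\X_\be\,\X_{\be'}\subset\X_{(\be,\be')},$$
because for $\theta\in\G_\be$ and $\theta'\in\G_{\be'}$ we have $\theta\alpha\theta'\in\G_{(\be,\be')}$ for general $\alpha\in\A$.

\begin{proof}[Proof that Theorem \ref{thm:exact} implies Theorem \ref{thm:bounded}]
Put $j=N(M)$ and $C(M)=Mj$. If $l\leq j$ there is nothing to prove. Otherwise, \eqref{eq:quadratic} gives $\X_{(j+1)}\subset\X_{(e_1,\ldots,e_j)}$. Hence $\X_\be$ contains $\X_{\be'}$, where $\be'=(j+1,e_{j+1},\ldots,e_l)$. Theorem \ref{thm:exact} applies to $\be'$, so $\nu(\be)\geq|\be'|-1\geq|\be|-Mj$.
\end{proof}

\subsection{The Valuation Criterion}

Let $K=\IC((Z))$ and $O=\IC[[Z]]$, and let $\G_\be(K)$ be the set of automorphisms over $K$ of polydegree $\be$.

\begin{theorem}[Furter {\cite[Corollary 1.1]{F09}}]\label{thm:valuation}
An automorphism $\theta\in\G$ lies in $\X_\be$ if and only if it is the reduction modulo $Z$ of an element of $\G_\be(K)$ whose components have coefficients in $O$.
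\end{theorem}

We need this only in Section \ref{sec:applications}. In Section \ref{sec:proof} it is enough to know that an automorphism which is a coefficientwise limit of elements of $\X_\be$ lies in $\X_\be$.

\begin{example}\label{ex:Xi}
The following family is a form of the simplest case of the construction in \cite{EL}. Let $P$ be a monic quadratic polynomial, let $Q$ and $R$ have degree at most two, and let $\delta\in\IC$. Put $\xi=P(X)+\delta Y$ and $X'=X+\delta Q(\xi)$, and define
$$\Xi=\big(P'(X)Q(\xi)+\delta Q(\xi)^2-Y+R(X'),\ X'\big).$$
For $\delta\neq0$ the first component equals $(P(X')-\xi)/\delta+R(X')$. So $\Xi$ is a composite of three elementary maps of degree at most two, and has Jacobian determinant $1$. It is still an automorphism for $\delta=0$. Hence $\Xi\in\X_{(2,2,2)}$ for every $\delta$.
\end{example}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:proof}

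As in \cite{EE,LPS}, we obtain triangular limits by making consecutive Taylor coefficients of an algebraic function vanish. Far out in the Taylor series, Darboux's method (see \cite[Chapter VI]{FS}) expresses these coefficients through the singularities on the circle of convergence. If $r$ such singularities can be moved independently, we gain $r$ in the degree.

We cut $\be$ into short pieces. A piece $\bc$ has only enough parameters to move $|\bc|-1$ singularities, which is the loss of one described above. To avoid it, we arrange for $|\bc|$ singularities on the circle, and take the missing parameter from the preceding piece. That piece introduces a nonlinear change of coordinate, so the size of the new circle becomes an effective parameter.

Throughout, $\ID$ is the open unit disc and $L$ is the line $Y=0$. For a power series $f=\sum f_j\zeta^j$ we put $\|f\|=\sum|f_j|$. This is an algebra norm, and $\|f\|\leq2\sup_{|\zeta|\leq2}|f|$. Let $B_n(R)$ be the set of polynomials of degree less than $n$ and norm less than $R$.

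\begin{definition}
A {\em contact family of order $n\geq2$ in $\X_\be$} consists of
\begin{enumerate}
\item a holomorphic function $\chi(\zeta)=\zeta+\beta\zeta^2+\cdots$ on $\ID$ with $|\chi'-1|\leq\frac12$;
\item functions $F_\gamma(\zeta)=\gamma(\zeta)+\zeta^n+T_\gamma(\zeta)$, holomorphic in $(\gamma,\zeta)\in B_n(1)\times\ID$, where $T_\gamma$ is divisible by $\zeta^{n+1}$ and $\|T_\gamma\|\leq1$; and
\item automorphisms $\theta_\gamma\in\X_\be$, holomorphic in $\gamma$, such that $\theta_\gamma$ maps the curve
$$\zeta\longmapsto\big(\chi(\zeta),\,F_\gamma(\zeta)/\chi'(\zeta)\big)$$
into $L$.
\end{enumerate}
We call $\beta$ the {\em bend} of the family.
\end{definition}

Thus the curve is described by $X=\chi(\zeta)$ and $Y\,dX=F_\gamma(\zeta)\,d\zeta$. For example, $\chi=\zeta$ and $\theta_\gamma=(X,Y-X^n-\gamma(X))$ give a contact family of order $n$ in $\X_{(n)}$.

\begin{lemma}\label{lem:contact}
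If there is a contact family of order $n$ in $\X_\be$, then $\G_{(n)}\subset\X_\be$.
\end{lemma}

\begin{proof}
Write $\theta_\gamma=(f_\gamma,g_\gamma)$. Near $X=0$, write the curve as a graph $Y=c_\gamma(X)$. Then $g_\gamma=U_\gamma(X,Y)\,(Y-c_\gamma(X))$, with $U$ holomorphic in $(\gamma,X,Y)$ near $0$. Since $c_0=O(X^2)$ and $\theta_0$ has invertible derivative, the numbers $\mu_1=\partial_Xf_0(0,0)$ and $\mu_2=U_0(0,0)$ are nonzero.

Let $P$ be monic of degree $n$, and put $\gamma=s^nP(\zeta/s)-\zeta^n$. As $s\to0$, we have $\gamma\to0$ and $s^{-n}c_\gamma(sX)\to P(X)$ locally uniformly. Therefore
$$\left(\frac{f_\gamma(sX,s^nY)-f_\gamma(0,0)}{s},\ \frac{g_\gamma(sX,s^nY)}{s^n}\right)\longrightarrow\big(\mu_1X,\ \mu_2(Y-P(X))\big).$$
The left side lies in $\X_\be$, hence so does the limit. Up to affine factors, every element of $\G_{(n)}$ has this form.
\end{proof}

Next we describe the data attached to a piece of $\be$. Let $\Theta_\lambda\in\X_\bc$ be automorphisms of Jacobian determinant $1$, depending holomorphically on $\lambda$ near $0\in\IC^m$, and write
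$$\Theta_\lambda(y,0)=(z_\lambda(y),V_\lambda(y)).$$
Let $\varphi:\overline\ID\to\IC$ be a branch of $z_0^{-1}$, continuous on $\overline\ID$ and holomorphic on $\ID$. Suppose that $\varphi(\overline\ID)$ contains exactly $r\geq1$ critical points of $z_0$, and that they are simple. The corresponding critical values $v_1,\ldots,v_r$ are distinct points of the unit circle. They deform to critical values $v_i(\lambda)$ of $z_\lambda$. Let $\ell:\IC^m\to\IC^r$ be the derivative at $0$ of $\lambda\mapsto(\log v_i(\lambda))_i$.

\begin{definition}
We call $(\Theta_\lambda,\varphi)$ a {\em block of type $\bc$ and rank $r$} if
\begin{enumerate}
\item[(B1)] $\re\ell:\IC^m\to\IR^r$ is onto, and $(1,\ldots,1)\in\im\ell$; and
\item[(B2)] $\im\ell+\IC\cdot(v_1,\ldots,v_r)=\IC^r$.
\end{enumerate}
The block is {\em plain} if $\ell$ is onto, and {\em bent} if $\varphi''(0)\neq0$.
\end{definition}

A first order variation $\dot z$ of a polynomial $z$ changes the critical value at a simple critical point $y$ by $\dot z(y)$. So (B2) says that the $r$ critical values move independently in the enlarged family $z_\lambda+\tau z_\lambda^2$.

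\subsection{An intermediate theorem}

\begin{theorem}\label{thm:step}
Let $\Theta$ be a bent block of type $\bc$ and rank $r$. There is a number $\beta(\Theta)>0$, and for each $\beta_0>0$ an integer $n_0(\Theta,\beta_0)$, with the following property. Suppose that, for some sequence $\be$, there is a contact family in $\X_\be$ of order $n\geq n_0(\Theta,\beta_0)$ whose bend has modulus at least $\beta_0$. Then there is a contact family in $\X_{(\be,\bc)}$ of order $n+r$ whose bend has modulus at least $\beta(\Theta)$. If $\Theta$ is plain, the hypothesis on the bend may be omitted.
\end{theorem}

Neither constant depends on $\be$, and $\beta(\Theta)$ does not depend on $\beta_0$. This is what allows us to iterate.

\begin{proof}
The letter $C$ denotes positive constants depending only on $\Theta$. We use a number $\rho>0$ which is small in terms of these constants, so it also depends only on $\Theta$. All estimates are asserted for large $n$. The symbol $o(\cdot)$ refers to $n\to\infty$ with $\Theta,\rho,\beta_0$ fixed, and is uniform in all other data, including the given family $(\chi,F_\gamma,\theta_\gamma)$.

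\medskip\noindent{\em Step 1: coefficient asymptotics.}
Put
$$\lambda=\frac qn,\qquad t=\frac{\tau}{\beta n},\qquad \Lambda(q,\tau)=\ell(q)-\tau\cdot(v_1,\ldots,v_r).$$
Here $\tau\neq0$, and $(q,\tau)$ lies in a bounded set depending only on $\Theta$, specified in Step 2. If $\Theta$ is plain, we omit $\tau$ and take $t=n^{-2}$ and $\Lambda=\ell$. In both cases the linear map $\Lambda$ is onto. For $|u|\leq2$ we have
$$\chi_t(u):=\chi(tu)/t=u+\beta tu^2+o(1/n).$$
Let $\varphi_\lambda$ be the branch of $z_\lambda^{-1}$ close to $\varphi$, and set
$$\psi=\varphi_\lambda\circ\chi_t,\qquad G(u)=n^{3/2}\,V_\lambda(\psi(u))\,\chi_t'(u)=\sum_{j\geq0}G_ju^j.$$
The solution $u_i$ of $\chi_t(u_i)=v_i(\lambda)$ near $v_i$ satisfies
$$u_i=v_i\exp\big(\Lambda_i(q,\tau)/n+o(1/n)\big).$$

There is an $R>1$, depending only on $\Theta$, such that $n^{-3/2}G$ is holomorphic and uniformly bounded on the disc $|u|\leq R$ slit radially outwards from the points $u_i$. On a fixed neighborhood of $v_i$ containing the slit, it is the sum of a holomorphic function and $(1-u/u_i)^{1/2}b_i(u)$. Here $b_i$ is holomorphic and converges uniformly to a limit $b_i^\infty$ depending only on $\Theta$. Since $\Theta_0$ restricts to an immersion of $L$, the derivative $V_0'$ does not vanish at a critical point of $z_0$. Thus $A_i:=-b_i^\infty(v_i)/(2\sqrt\pi)$ is nonzero. Cauchy's formula on the slit disc gives
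$$n^{-3/2}G_j=-\frac1\pi\sum_{i=1}^r u_i^{-j}\int_1^{R/|u_i|}(x-1)^{1/2}\,b_i(u_ix)\,x^{-j-1}\,dx+O(R^{-j}).$$
The integral equals $\frac{\sqrt\pi}{2}j^{-3/2}\big(b_i(u_i)+O(1/j)\big)$, uniformly. Consequently
\begin{equation}\label{eq:darboux}
G_{n+k}=\sum_{i=1}^rA_iv_i^{-n}e^{-\Lambda_i(q,\tau)}\,v_i^{-k}+o(1)\qquad(0\leq k\leq r),
\end{equation}
and
\begin{equation}\label{eq:crude}
|G_j|\leq C\Big(\frac n{1+j}\Big)^{3/2}e^{Cj/n}\leq C\,2^{|j-n|}\qquad(j\geq0).
\end{equation}

\medskip\noindent{\em Step 2: choice of $q$ and $\tau$.}
For $w\in\IC^{r-1}$, let $a(w)\in\IC^r$ solve the Vandermonde system
$$\sum_ia_iv_i^{-k}=w_k\quad(1\leq k<r),\qquad\sum_ia_iv_i^{-r}=1.$$
Every $a_i(0)$ is nonzero, and so is $\sum_ia_i(0)$. Indeed, otherwise another Vandermonde system would force $a(0)=0$.

Since $\Lambda$ is onto and $|v_i|=1$, we can choose $(q_n,\tau_n)$, bounded independently of $n$, with
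$$A_iv_i^{-n}e^{-\Lambda_i(q_n,\tau_n)}=a_i(0)\qquad(1\leq i\leq r).$$
The group $\Lambda^{-1}(2\pi\sqrt{-1}\,\IZ^r)$ spans the domain of $\Lambda$ over $\IC$, so it contains an element with $\tau\neq0$. Adding a fixed multiple of this element, we may assume $|\tau_n|\geq1$. Fix a linear right inverse $\Lambda^-$ of $\Lambda$. For small $w$, put
$$(q,\tau)=(q_n,\tau_n)-\Lambda^-\Big(\log\frac{a_i(w)}{a_i(0)}\Big)_i.$$
Then $\tau\neq0$, and \eqref{eq:darboux} becomes
\begin{equation}\label{eq:window}
G_n=\sum_ia_i(w)+o(1),\qquad G_{n+k}=w_k+o(1)\quad(1\leq k<r),\qquad G_{n+r}=1+o(1).
\end{equation}

\medskip\noindent{\em Step 3: choice of $\gamma$.}
Let $n'=n+r$. From now on, everything depends holomorphically on a parameter $\eta=\sum\eta_j\zeta^j\in B_{n'}(2)$. Put $h_j=\rho^{n'-j}\eta_j$ and $w_k=h_{n+k}$, so that $|w|\leq2\rho$. Define $\kappa$ and $\gamma=\sum_{j<n}\gamma_j\zeta^j$ by
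$$\kappa=G_n-h_n,\qquad\gamma_j=t^{n-j}(G_j-h_j)/\kappa.$$
By \eqref{eq:window} we have $1/C\leq|\kappa|\leq C$. By \eqref{eq:crude} we have $\|\gamma\|\leq C|t|<1$. So we may set
$$W(u)=\kappa t^{-n}F_\gamma(tu),\qquad H=G-W.$$
By construction, $H_j=h_j$ for $j\leq n$, and $|W_j|\leq C|t|^{j-n}$ for $j>n$. It follows from \eqref{eq:crude} and \eqref{eq:window} that $f(\zeta)=\rho^{-n'}H(\rho\zeta)$ satisfies
\begin{equation}\label{eq:f}
\|f-\eta-\zeta^{n'}\|\leq C\rho,\qquad|f_j|\leq C(2\rho)^{j-n'}\quad(j>n').
\end{equation}
In particular, if $\rho\leq1/32$, then $|H(u)|\leq C4^{-n}$ for $|u|\leq8\rho$.

\medskip\noindent{\em Step 4: the new curve.}
Consider the curve
$$\Gamma(u)=\Big(\chi_t(u),\ \frac{W(u)}{n^{3/2}\chi_t'(u)}\Big)=\Theta_\lambda(\psi(u),0)-\Big(0,\ \frac{H(u)}{n^{3/2}\chi_t'(u)}\Big).$$
The diagonal map $\Delta=(tX,\,n^{3/2}t^nY/\kappa)$ carries $\Gamma$ into the curve of the given family with parameter $\gamma$. Hence
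$$\theta_\gamma\,\Delta\,\Theta_\lambda\in\X_{(\be,\bc)}$$
maps $\Theta_\lambda^{-1}(\Gamma)$ into $L$. Since $\Theta_\lambda$ has Jacobian determinant $1$, Taylor's formula gives, for $|u|\leq8\rho$,
$$\Theta_\lambda^{-1}(\Gamma(u))=\Big(\psi(u)+O(H(u)),\ -\frac{H(u)}{n^{3/2}\psi'(u)}\big(1+O(H(u))\big)\Big).$$
The errors are holomorphic and exponentially small. Substitute $u=\rho\zeta$, translate $X$, and rescale $X$ and $Y$. These affine changes are absorbed into the automorphism. For $|\zeta|\leq6$, the curve takes the form
$$X=\psi_\eta(\zeta)=\frac{\psi(\rho\zeta)-\psi(0)}{\rho\,\psi'(0)}+o(1/n),\qquad Y\,dX=f(\zeta)(1+o(1))\,d\zeta,$$
with $\psi_\eta(0)=0$ and $\psi_\eta'(0)=1$. As $\eta$ varies, $\lambda$ and $\beta t$ vary by at most $C\rho/n$. Hence
\begin{equation}\label{eq:psi}
|\psi_\eta'-1|\leq C\rho,\qquad|\psi_\eta-\psi_0|\leq C\rho/n\qquad(|\zeta|\leq5).
\end{equation}
We take $\tilde\chi=\psi_0$ as the coordinate of the new family. Its bend is $\rho\varphi''(0)/(2\varphi'(0))+o(1)$, so we may put
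$$\beta(\Theta)=\tfrac14\,\rho\,|\varphi''(0)/\varphi'(0)|.$$

\medskip\noindent{\em Step 5: normalization.}
By \eqref{eq:psi}, the map $\sigma=\psi_\eta^{-1}\circ\tilde\chi$ is defined for $|\zeta|\leq3$, and both $\|\sigma-\zeta\|$ and $\|\sigma'-1\|$ are at most $C\rho/n$. By \eqref{eq:f},
$$\|f\circ\sigma-f\|\leq\sum_j|f_j|\big((1+C\rho/n)^j-1\big)\leq C\rho.$$
After reparametrization by $\sigma$, the curve is therefore given by $X=\tilde\chi(\zeta)$ and $Y\,dX=\tilde F(\zeta)\,d\zeta$, where
$$\|\tilde F-\eta-\zeta^{n'}\|\leq C\rho.$$
Rescaling $Y$ once more, we make the coefficient of $\zeta^{n'}$ in $\tilde F$ equal to $1$. The estimate persists with a larger $C$.

Let $\tilde\gamma(\eta)$ be the part of $\tilde F$ of degree less than $n'$. Then $\|\tilde\gamma(\eta)-\eta\|\leq C\rho$ on $B_{n'}(2)$. By Cauchy's inequality, the derivative of $\tilde\gamma(\eta)-\eta$ has operator norm at most $2C\rho$ on $B_{n'}(3/2)$. If $C\rho<1/4$, the contraction principle gives a holomorphic right inverse $B_{n'}(1)\to B_{n'}(3/2)$ of $\tilde\gamma$. With $\tilde\gamma$ as the parameter, we have a contact family of order $n'$.
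\end{proof}

\subsection{Construction of blocks}

We will perturb branches in the following way. Let $\varphi$ be a branch of $z^{-1}$ on $\overline\ID$, and perturb $z$ slightly among polynomials of bounded degree. Away from the singular points of $\varphi$, the branch persists on a neighborhood of $\overline\ID$. Near a simple critical point, the perturbed polynomial has the form $v+s^2$ in a local coordinate $s$. If $|v|\geq1$, the branch therefore extends over the nearby part of $\overline\ID$. Its image contains the critical point exactly when $|v|=1$.

For a polynomial $p$, put $S_p=(p(X)-Y,X)$. This has Jacobian determinant $1$, and lies in $\X_{(a)}$ if $\deg p\leq a$. We call a sequence a {\em core} if it is $(2,2,2,2)$, or $(b,a)$ with $a\geq3$.

\begin{lemma}\label{lem:core}
For every core $\bc$ there is a block of type $\bc$ and rank $|\bc|$.
\end{lemma}

\begin{proof}
Put $r=|\bc|$. We first produce a family in $\X_\bc$ whose central member has
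$$z(y)=\frac{y^{D+1}}{D+1}-y$$
for a suitable $D$. The critical points of $z$ are the $D$-th roots of unity $\omega$. We compose the family on the left with $(\mu X,Y/\mu)$, where $\mu$ is a parameter with central value $(D+1)/D$. The critical values are then $v_\omega=-\omega$, and $|z|\geq1$ on the unit circle. By Rouch\'e's theorem, $z^{-1}$ has a branch $\varphi$ on $\overline\ID$ with $\varphi(0)=0$. It satisfies $\varphi(v_\omega)=\omega$, since $z$ maps the segment $[0,\omega]$ onto $[0,v_\omega]$.

A variation $\dot z$ changes $\log v_\omega$ by $-\dot z(\omega)/\omega$. Let $E$ be the space of functions of $\omega$ obtained in this way from the family. The parameter $\mu$ gives the constant functions.

If $\bc=(b,a)$, take $S_qS_p$ with $\deg q\leq b$ and $\deg p\leq a$, so that $z=q(p(y))-y$. The center is $p=X^a$, $q=X^b/(ab)$, and $D=ab-1$. Varying the coefficient of $X^{a-k}$ in $p$ gives $\omega^{-k}$, and varying the coefficient of $X^{b-k}$ in $q$ gives $\omega^{-ak}$. Thus
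$$\omega^{-k}\in E\quad(0\leq k\leq a),\qquad\omega^{-ak}\in E\quad(0\leq k\leq b).$$
Put $I=\{-1,0,1,\ldots,a-1\}\cup\{a,2a,\ldots,(b-1)a\}$. Since $a\geq3$, we have $(b-1)a\leq D-2$.

If $\bc=(2,2,2,2)$, take $S_q\,\Xi$ with $\deg q\leq2$ and $\Xi$ as in Example \ref{ex:Xi}. Then $z=q(A)-\hat y$, where
$$\hat y=y+\delta Q(P(y)),\qquad A=P'(y)Q(P(y))+\delta Q(P(y))^2+R(\hat y).$$
The center is $P=Q=X^2$, $R=0$, $\delta=0$, $q=X^2/40$. There $A=2y^5$, $q'(A)=y^5/10$ and $D=9$. The linear coefficients of $P$ and $Q$ change $A$ by $5y^4$ and $2y^3$, and the coefficients of $R$ change it by $y^2$, $y$ and $1$. This gives $\omega^{-1},\ldots,\omega^{-5}\in E$. The parameter $\delta$ gives $\dot z=y^{13}/10-y^4$, so $\omega^3=\omega^{-6}\in E$. Put $I=\{-1,0,\ldots,6\}$.

In both cases, $I$ consists of $r$ integers which are distinct modulo $D$, and $\omega^{-k}\in E+\IC\,v_\omega$ for all $k\in I$. Moreover, there are an integer $m_0\geq r/2$ and an exponent $c$ prime to $D$ such that $\re E$ contains all real trigonometric polynomials of degree at most $m_0$ in $x=\arg\omega^c$. For a pair, take $(m_0,c)=(a,1)$ if $a\geq b$, and $(b,a)$ otherwise. For $(2,2,2,2)$, take $(4,1)$.

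Let $J$ be the set of those $\omega$ with $x=2\pi j/D$ for some $0\leq j<r$. It consists of $r$ consecutive powers of a primitive $D$-th root of unity. So $(\omega^{-k})_{\omega\in J,\,k\in I}$ is an invertible Vandermonde matrix, which is (B2) for the critical values indexed by $J$. Since $r\leq2m_0$, trigonometric interpolation gives (B1) for them.

It remains to push the other critical values outwards. The product
$$\prod_{j=0}^{r-1}\sin\Big(\frac x2-\frac{\pi j}D\Big),$$
multiplied by $\sin(x/2)$ if $r$ is odd, is a trigonometric polynomial of degree at most $m_0$. It vanishes on $J$ and is positive at the other $D$-th roots of unity. By (B1), the equations $|v_\omega|=1$ for $\omega\in J$ define a real submanifold of the parameter space. We have just found a tangent vector to it along which every other $|v_\omega|$ increases. Move a short distance within the submanifold in this direction, and recenter the family. The branch now meets exactly the $r$ critical points indexed by $J$. The surjectivity statements in (B1) and (B2) are open conditions, and $\mu$ still provides the vector $(1,\ldots,1)$.
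\end{proof}

The next lemma is a standard consequence of Riemann's existence theorem.

\begin{lemma}\label{lem:star}
Let $\Omega\subset\IC$ be a Jordan domain, and let $x_0,\ldots,x_{a-2}$ be distinct points of its boundary. There are a polynomial $A$ of degree $a$ and a branch $\alpha$ of $A^{-1}$ on $\overline\Omega$ such that each $\alpha(x_i)$ is a simple critical point of $A$. If $A$ is normalized to be monic without a term $y^{a-1}$, then $A$ tends to $y^a+x$ as all the $x_i$ tend to a point $x$.
\end{lemma}

\begin{proof}
Join the $x_i$ to $\infty$ by disjoint arcs outside $\overline\Omega$. Cut the plane along these arcs, and glue crosswise one further slit plane along each of them. The resulting cover has degree $a$ and genus zero, and is totally ramified over $\infty$. So it is given by a polynomial, and the original sheet provides $\alpha$. The map sending a normalized polynomial to the symmetric functions of its critical values is weighted homogeneous and vanishes only at $y^a$. It is therefore proper, which gives the last assertion.
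\end{proof}

Take $\Omega=\ID$ and all $x_i$ close to $1$, and let $p$ vary near $A$ among polynomials of degree $a$. By interpolation, the family $S_p$ is a plain block of type $(a)$ and rank $a-1$. It is bent, since up to an affine map $\varphi$ is close to $(1-z)^{1/a}$. We call it the {\em elementary block} of type $(a)$.

\begin{lemma}\label{lem:attach}
Suppose there is a block of type $\bc$ and rank $r$ which is elementary or has $r\geq2$. Then for every $a\geq2$ there is a bent block of type $(\bc,a)$ and rank $r+a$. It is plain if the given block is.
\end{lemma}

\begin{proof}
Let $Z_\lambda$ be the first component of $\Theta_\lambda$. For $\deg A\leq a$ and $\delta\neq0$, the automorphism
$$\Theta_\lambda\circ\big(A(X)-Y/\delta,\ \delta X\big)$$
lies in $\X_{(\bc,a)}$ and has Jacobian determinant $1$. The restriction of its first component to $L$ is
$$\tilde z(y)=Z_\lambda(A(y),\delta y).$$
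This makes sense for $\delta=0$ as well, and we start there.

The set $\Omega=\varphi(\ID)$ is a Jordan domain. On its boundary choose a critical point $x_0$ of $z_0$, and distinct noncritical points $x_1,\ldots,x_{a-2}$ close to $x_0$. Take $A$ and $\alpha$ from Lemma \ref{lem:star}. Then $\tilde\varphi=\alpha\circ\varphi$ is a branch of the inverse of $z_0\circ A$. As the $x_i$ tend to $x_0$,
$$\frac{\tilde\varphi''(0)}{\tilde\varphi'(0)}\longrightarrow\frac{\varphi''(0)}{\varphi'(0)}+\Big(1-\frac1a\Big)\frac{\varphi'(0)}{x_0-\varphi(0)}.$$
If $r\geq2$, the limit is nonzero for at least one choice of $x_0$. For the elementary block of type $(2)$ it equals $1-\frac1{2a}$. So we can fix the $x_i$ in such a way that $\tilde\varphi''(0)\neq0$.

The critical points of $z_0\circ A$ in $\tilde\varphi(\overline\ID)$ are of three kinds:
\begin{itemize}
\item the point $y_0=\alpha(x_0)$, where the local degree is $4$;
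\item the $r-1$ simple {\em old points}, lying over the other critical points of $z_0$ in $\overline\Omega$;
\item the $a-2$ simple {\em new points} $\alpha(x_1),\ldots,\alpha(x_{a-2})$.
\end{itemize}
We use the versal unfolding of $s^4$ (see \cite[\S8]{AGV}). There is a local coordinate $s$ near $y_0$, depending holomorphically on $(\lambda,A,\delta)$, in which
$$\tilde z=s^4+k_2s^2+k_1s+k_0.$$
To first order, $k=(k_0,k_1,k_2)$ records the $2$-jet of the variation of $\tilde z$ at $y_0$. Let $v'$ be the vector of critical values at the old and new points. The three sets of parameters act as follows.
\begin{enumerate}
\item A variation of $A$ gives $z_0'(A(y))\dot A(y)$. This vanishes at the old points, and to second order at $y_0$. Its quadratic coefficient at $y_0$ and its values at the new points can be prescribed arbitrarily.
\item A variation of $\lambda$ gives a function of $A(y)$, so it has no linear term at $y_0$. Its values at $y_0$ and at the old points are the variations of $v_1,\ldots,v_r$. The same is true of the variation $\tilde z^2$.
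\item The parameter $\delta$ gives $y\,\partial_YZ_0(A(y),0)$. Its linear coefficient at $y_0$ is $\partial_YZ_0(x_0,0)$, which is nonzero because $\partial_XZ_0(x_0,0)=0$.
\end{enumerate}
Together with (B1), this shows that $(\lambda,A,\delta)\mapsto(k,\log|v'|)$ is a real submersion. Together with (B2), it shows that $(k,v')$ is a holomorphic submersion on the enlarged family $\tilde z+\tau\tilde z^2$. In the plain case $\tau$ is not needed. These properties persist at nearby parameters.

Apply Lemma \ref{lem:star} to $\ID$ and three points of the unit circle close to $v=z_0(x_0)$. We obtain a quartic close to $s^4+v$, with a branch of its inverse on $\overline\ID$ which meets all three critical points. Multiplying $s$ by a fourth root of unity, we may assume that near $v$ this branch is close to the branch $s\circ\tilde\varphi$ of $(z-v)^{1/4}$. By the real submersion, there is a nearby parameter $(\lambda,A,\delta)$ for which $k$ gives this quartic and all entries of $v'$ have modulus $1$. At this parameter, the perturbation of $\tilde\varphi$ agrees near $v$ with the chosen branch for the quartic. So it is defined on $\overline\ID$ and meets exactly
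$$3+(r-1)+(a-2)=r+a$$
critical points, all simple.

We have $\delta\neq0$ at this parameter. Otherwise $\tilde z$ would be invariant under the local involution of $A$ near $y_0$, and two of the three critical values would coincide. The critical values of a quartic with simple critical points are local coordinates on the space of $k$, by Vandermonde's determinant. So the two submersion statements give (B1) and (B2), and plainness in the plain case. As before, the vector $(1,\ldots,1)$ is supplied by composing with $(\mu X,Y/\mu)$. If the perturbation is small enough, the new block is bent.
\end{proof}

Repeated use of Lemma \ref{lem:attach}, starting from an elementary block or from Lemma \ref{lem:core}, gives the blocks we need.

\begin{corollary}\label{cor:blocks}
For every nonempty sequence $\bc$ there is a plain bent block of type $\bc$ and rank $|\bc|-1$. If $\bc$ consists of a core followed by at least one further entry, there is also a bent block of type $\bc$ and rank $|\bc|$.
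\end{corollary}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Any five consecutive entries contain a core. Indeed, if one of the last four is at least $3$, it forms a core with its predecessor. Otherwise the last four are $(2,2,2,2)$.

Divide $e_2,\ldots,e_l$ into consecutive groups of seven, with at most six entries left over at the end. Choose a core among the middle five entries of each group, and cut the sequence just before each chosen core. This writes
$$\be=(e_1,\bc^0,\bc^1,\ldots,\bc^s),\qquad s\geq0.$$
Here $\bc^0$ is nonempty, each $\bc^j$ with $j\geq1$ is a core followed by at least one entry, and every $\bc^j$ has length at most $12$.

Fix, once and for all, blocks as in Corollary \ref{cor:blocks} for all types of length at most $12$. Only finitely many of these types have entries at most $M$. Let $n_1(M)$ be the maximum of $n_0(\Theta,\beta(\Theta'))$ over all pairs $\Theta,\Theta'$ of the corresponding blocks, and put
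$$N(M)=2^{12}(n_1(M)+1)+M.$$

Assume the hypothesis of the theorem. Since $e_i\leq N(e_i)$, each partial sum of $\be$ is at most twice the preceding one. Let $m_j$ be the sum of the entries before $\bc^j$. Let $M_j$ be the largest entry of $\bc^{j-1}$ and $\bc^j$, or of $\bc^0$ if $j=0$. Applying the hypothesis to that entry gives $2^{12}m_j\geq N(M_j)$. Thus
$$m_j-1\geq n_1(M_j).$$

Start from the contact family of order $e_1=m_0$ in $\X_{(e_1)}$. Theorem \ref{thm:step}, applied with the plain block of type $\bc^0$, gives a contact family of order $e_1+|\bc^0|-1$ in $\X_{(e_1,\bc^0)}$. Now apply the theorem successively with the blocks of type $\bc^j$ and rank $|\bc^j|$, for $j=1,\ldots,s$. Before the $j$-th application the order is $m_j-1$, and the bend has modulus at least $\beta(\Theta')$, where $\Theta'$ is the preceding block. So the theorem applies each time.

We end with a contact family of order $|\be|-1$ in $\X_\be$. Lemma \ref{lem:contact} and \eqref{eq:upper} complete the proof.
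\end{proof}

\section{Applications to the containment problem}\label{sec:applications}

We first reduce Question \ref{q} to the numbers $\nu(\be)$, and then insert the estimate of Theorem \ref{thm:bounded}.

\subsection{Reduction to length one}

The following lemma refines Furter's theorem \cite{F02} that the length is lower semicontinuous.

\begin{lemma}\label{lem:split}
Let $\theta\in\X_\be$. Then we can write $\be=(\bc^1,\ldots,\bc^p)$ and $\theta=\theta_1\cdots\theta_p$, where each $\theta_i\in\X_{\bc^i}$ has length at most one.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:valuation}, $\theta$ is the reduction of some $\sigma_0\in\G_\be(K)$. A reduced word for $\sigma_0$ provides $x_0,\ldots,x_{l+1}\in K[X,Y]$ with the following properties. Each $(x_i,x_{i+1})$ is a coordinate system, and $x_{i-1}-x_{i+1}$ is a polynomial of degree $e_i$ in $x_i$. Among the spaces $E_i=K+Kx_i+Kx_{i+1}$, the space $E_0$ is spanned by $1$ and the components of $\sigma_0$, and $E_l$ is spanned by $1,X,Y$.

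Choose $\sigma_i=(f_i,g_i)$ so that $1,f_i,g_i$ is an $O$-basis of $E_i\cap O[X,Y]$. We keep the given $\sigma_0$, and take $\sigma_l$ to be the identity. Likewise choose $y_i$ so that $1,y_i$ is an $O$-basis of $(K+Kx_i)\cap O[X,Y]$. Its reduction $\bar y_i$ is nonconstant.

Call $i$ {\em good} if the Jacobian determinant of $\sigma_i$ is a unit of $O$. In that case $\sigma_i$ is an automorphism over $O$ \cite[Lemma 1.1.8]{vdE}. The indices $0$ and $l$ are good. If $i$ is not good, then $\bar f_i$ and $\bar g_i$ are algebraically dependent, and hence so are $\bar y_i$ and $\bar y_{i+1}$.

Let $i<i'$ be consecutive good indices. By the above, $\bar y_{i+1}$ and $\bar y_{i'}$ are algebraically dependent. They are nonconstant affine combinations of the components of $\bar\sigma_i$ and of $\bar\sigma_{i'}$ respectively, so both are coordinates. Each is therefore an affine function of the other. It follows that $\bar\sigma_i\bar\sigma_{i'}^{-1}$ has length at most one. It is the reduction of $\sigma_i\sigma_{i'}^{-1}$, so it lies in $\X_{(e_{i+1},\ldots,e_{i'})}$. The product of these elements is $\theta$.
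\end{proof}

\begin{theorem}\label{thm:reduction}
Let $\bd=(d_1,\ldots,d_k)$. Then $\G_\bd\subset\X_\be$ if and only if $\be$ is a concatenation $(\be^1,\ldots,\be^k)$ of nonempty sequences with $d_j\leq\nu(\be^j)$ for all $j$.
\end{theorem}

\begin{proof}
The condition is sufficient, since it gives $\G_\bd\subset\X_{\be^1}\cdots\X_{\be^k}\subset\X_\be$.

Conversely, suppose that $\G_\bd\subset\X_\be$. Since $\G_{(d_j)}$ is irreducible, we can choose $\tau_j\in\G_{(d_j)}$ such that, for each consecutive subsequence $\bc$ of $\be$, the relation $\tau_j\in\X_\bc$ implies $\G_{(d_j)}\subset\X_\bc$. This property is unchanged if $\tau_j$ is multiplied by affine maps. So we may assume that $\theta=\tau_1\cdots\tau_k$ lies in $\G_\bd$.

Write $\theta=\theta_1\cdots\theta_p$ as in Lemma \ref{lem:split}. In the Bass--Serre tree of $\G$, the vertices $\theta_1\cdots\theta_i\A$ lead from $\A$ to $\theta\A$ in steps of length at most two. They therefore include, in order, the vertices $\tau_1\cdots\tau_j\A$ of the geodesic. Grouping the factors accordingly, we get $\be=(\be^1,\ldots,\be^k)$ with $\X_{\be^j}$ meeting $\A\tau_j\A$. Then $\tau_j\in\X_{\be^j}$, so $d_j\leq\nu(\be^j)$.
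\end{proof}

\begin{remark}
For $k\geq2$, the inequality $|\bd|<|\be|$ in the conjecture of \cite{LPS} must thus be replaced by inequalities for the separate pieces. For example, $\G_{(3,3)}\not\subset\X_{(2,3,2)}$.
\end{remark}

\subsection{Sequences with bounded entries}

Combining Theorems \ref{thm:bounded} and \ref{thm:reduction} with the dimension bound answers Question \ref{q} up to an error which is independent of both lengths.

\begin{theorem}\label{thm:answer}
Suppose that the entries of $\be$ are at most $M$, and let $\bd=(d_1,\ldots,d_k)$ be arbitrary.
\begin{enumerate}
\item If $\G_\bd\subset\X_\be$, then $\be=(\be^1,\ldots,\be^k)$ with $d_j\leq|\be^j|$ for all $j$.
\item If $\be=(\be^1,\ldots,\be^k)$ with $d_j\leq|\be^j|-C(M)$ for all $j$, then $\G_\bd\subset\X_\be$.
\end{enumerate}
\end{theorem}

We single out the case of a constant sequence $(a)^l$.

\begin{corollary}
Fix $a\geq2$. The least $l$ such that $\G_{(n)}\subset\X_{(a)^l}$ is $n/a+O(1)$. More generally, the least $l$ such that $\G_{(d_1,\ldots,d_k)}\subset\X_{(a)^l}$ is $(d_1+\cdots+d_k)/a+O(k)$. The implied constants depend only on $a$.
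\end{corollary}

For $a=2$, this replaces the $n-1$ quadratic factors of \eqref{eq:quadratic} by $n/2+O(1)$, which is optimal up to the bounded term. Furter conjectured in \cite{F09} that inclusions are governed by an order generated by mergers $(a,b)\mapsto(a+b-1)$ and the evident relations, and Theorem \ref{thm:EL} shows that this prediction can be too small by one. Theorem \ref{thm:bounded} shows that it is too small by $l-O(1)$ for every sequence with bounded entries.

\end{document}
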